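\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\genset}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{A short proof of topological 2-generation for automorphism groups of
ultrahomogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\Gamma$ be the universal $K_n$-free graph, an infinite disjoint union of
  copies of $K_n$, or a finite disjoint union of copies of $K_\omega$.
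  Jonu\v sas and Mitchell proved that, under mild conditions on
  $f\in\aut(\Gamma)$, the group $\genset{f,g}$ is dense in $\aut(\Gamma)$ for
  comeagre many $g$ in certain spaces of automorphisms with restricted orbits.
  We give a short, self-contained proof of their theorem. The main step, which
  is common to the three families, is to adjust $g$ by a conjugation. This
  preserves the restrictions on its orbits automatically.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial isomorphism} of a graph is an isomorphism between two of its
finite induced subgraphs. A countable graph is \emph{ultrahomogeneous} if all
its partial isomorphisms extend to automorphisms. We write $K_n$ for the
complete graph on $n$ vertices and $mK_n$ for the disjoint union of $m$ copies
of it, where $m$ and $n$ may be $\omega$. For $3\leq n<\omega$, the
\emph{universal $K_n$-free graph} $H(n)$ is the countable $K_n$-free graph
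characterised by the following extension property.
\begin{itemize}
  \item[(E)] If $A$ is a finite induced subgraph of $H(n)$, and $Y$ is a finite
    $K_n$-free graph having $A$ as an induced subgraph, then $Y$ embeds in
    $H(n)$, as an induced subgraph, by a map fixing $A$ pointwise.
\end{itemize}
Lachlan and Woodrow \cite{LW} showed that, up to complementation, the countably
infinite ultrahomogeneous graphs are the random graph, the graphs $H(n)$, and
the infinite graphs of the form $mK_n$. This paper concerns $H(n)$,
$\omega K_n$ and $nK_\omega$, for finite $n$.

We give $\aut(\Gamma)$ the topology of pointwise convergence, in which it is a
Polish group. A basic neighbourhood of $g$ consists of the automorphisms that
agree with $g$ on a given finite set. A subset of a space is \emph{comeagre} if
it contains a countable intersection of dense open sets. For
$f\in\aut(\Gamma)$ and a finite set $\Sigma$ of vertices, let
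\begin{align*}
  D_f &= \{g\in\aut(\Gamma): \genset{f,g}\text{ is dense in }\aut(\Gamma)\},\\
  \I(\Gamma) &= \{g\in\aut(\Gamma): \text{every orbit of $g$ is infinite}\},\\
  \I_\Sigma(\Gamma) &= \{g\in\I(\Gamma): \text{every orbit of $g$ meets
    $\Sigma$ exactly once}\}.
\end{align*}
When $\Gamma$ is $\omega K_n$ or $nK_\omega$, let $\overline{g}$ be the
permutation of the connected components induced by $g$. For $nK_\omega$, we
also set
\begin{align*}
  \A_f &= \{g\in\aut(nK_\omega): \genset{\overline{f},\overline{g}}=S_n\},\\
  \A_{f,\Sigma} &= \{g\in\A_f: \text{every orbit of $g$ meets $\Sigma$ exactly
    once}\},
\end{align*}
and we call a finite set of vertices \emph{balanced} if it has the same number
of vertices in every component.

Our purpose is to give a short proof of the main theorem of Jonu\v sas and
Mitchell \cite{JM}.

\begin{thm}[Jonu\v sas and Mitchell]\label{thm-main}\mbox{}
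  \begin{enumerate}[\rm (i)]
    \item If $n\geq3$ and $f\in\aut(H(n))$ has infinite support, then
      $D_f\cap\I(H(n))$ is comeagre in $\I(H(n))$.
    \item If $n\geq1$, $f\in\aut(\omega K_n)$, and $\overline{f}$ has infinite
      support, then $D_f\cap\I_\Sigma(\omega K_n)$ is comeagre in
      $\I_\Sigma(\omega K_n)$ for every finite $\Sigma$.
    \item If $n\geq2$ and $f\in\aut(nK_\omega)$ leaves no non-empty balanced
      set invariant, then $D_f\cap\A_{f,\Sigma}$ is comeagre in
      $\A_{f,\Sigma}$ for every finite $\Sigma$.
  \end{enumerate}
\end{thm}

The word ``non-empty'' in (iii) is implicit in \cite{JM}; without it no $f$
would qualify. The corresponding results for the symmetric group and the random
graph are due to Darji and Mitchell \cite{DM1,DM2}.

The proof in \cite{JM}, the only earlier one we know of, treats the three parts
separately. It builds $g$ from partial isomorphisms, checking at each step that
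the required orbit structure can still be achieved, and in (iii) it also
constructs long words in $f$ and $g$ by nested inductions. We instead start
with an automorphism $g$ that already has the required orbits, and conjugate
it. One conjugation suffices to make some $g^mfg^{-m}$ perform any finite
pattern that $f$ exhibits arbitrarily far away, provided that the pattern lies
in the infinite orbits of $g$ (Proposition~\ref{prop-key}). What remains for
each graph is to move finite sets away by a power of $g$, and to find enough
patterns.

Several of the ideas come from earlier work. Moon and Stalder \cite{MS},
following Dixon \cite{Dixon}, obtain highly transitive actions of free products
by conjugating one factor generically and applying Neumann's lemma. Moving a
finite set to an independent position by a power of $g$, in order to control
$g^mfg^{-m}$, is the usual way of constructing cyclically dense conjugacy
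classes; see Kechris and Rosendal \cite{KR}, Kwiatkowska and Malicki \cite{KM},
and Kaplan and Simon \cite{KS}. In those constructions $f$ is chosen, whereas
here it is given. Expressing a partial isomorphism through conjugates of
$f^{\pm1}$ by free amalgamation is familiar from the simplicity proofs in
\cite{MT,TZ}. From \cite{JM} we keep the reduction to partial isomorphisms
whose domain and range are apart, Lemma~\ref{lem-acyclic}, and the device of
forcing $f$ to move a vertex by joining that vertex to $y$ but not to $yf$. All
the lemmas we use are proved below.

Section~\ref{sec-prelim} contains the common step, and
Sections~\ref{sec-henson}, \ref{sec-omegaKn} and~\ref{sec-nKomega} deduce parts
(i), (ii) and (iii), respectively.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\Gamma$ and $f$ are as in one of the parts of
Theorem~\ref{thm-main}, and $X$ is the corresponding space $\I(H(n))$,
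$\I_\Sigma(\omega K_n)$ or $\A_{f,\Sigma}$. In case (i) we put
$\Sigma=\varnothing$. The sets $\I(\Gamma)$ and $\A_f$ are closed, the
condition that $\Sigma$ meets every orbit at most once is closed, and the
condition that it meets every orbit is $G_\delta$. So $X$ is a $G_\delta$
subset of $\aut(\Gamma)$, and hence a Baire space.

Maps are written on the right. Tuples of vertices are finite, may have repeated
entries, and are acted on coordinatewise. In set-theoretic expressions a tuple
stands for the set of its entries, and a pair $(a,b)$ of tuples is regarded as
a single tuple.

In cases (i) and (ii), let $G_0=\aut(\Gamma)$, and say that two sets of
vertices are \emph{apart} if they are disjoint and no edge joins them. In case
(iii), let $G_0=\{h\in\aut(\Gamma):\overline{h}=\id\}$, and let \emph{apart}
mean disjoint. Write $a\equiv b$ if $b=ah$ for some $h\in G_0$. Thus
$a\equiv b$ if and only if $a_i\mapsto b_i$ is a well-defined partial
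isomorphism which, in case (iii), keeps each vertex in its own component. We
will use three elementary facts.
\begin{enumerate}[(P1)]
  \item If $a\equiv b$, and $a$ and $b$ are both apart from a finite set $A$,
    then $b=ak$ for some $k\in G_0$ fixing $A$ pointwise. Indeed, the union of
    $a_i\mapsto b_i$ and the identity on $A$ is again a partial isomorphism of
    the kind just described.
  \item Let $g\in X$ and $H=\genset{f,g}$. If any two tuples $a\equiv b$ of
    distinct vertices lie in the same $H$-orbit, then $g\in D_f$. Indeed, the
    closure of $H$ then contains $G_0$, and $G_0H=\aut(\Gamma)$; in case (iii)
    this equality holds because $g\in\A_f$.
  \item If a permutation $\phi$ has infinite support, then for every $d$ there
    are $y_1,\ldots,y_d$ such that the $2d$ points $y_i$, $y_i\phi$ are
    distinct and avoid a given finite set. Indeed, when the $y_i$ are chosen in
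    turn, only finitely many points of the support are excluded at each step.
\end{enumerate}

Call a pair $(a,b)$ of tuples of equal length \emph{recurrent} if, for every
finite set $A$, there is a tuple $c$ such that
\[
  (c,cf)\equiv(a,b)\quad\text{and}\quad (c,cf)\text{ is apart from }A.
\]
This depends only on the $\equiv$-class of $(a,b)$.

The following condition will be verified in each of the three cases. In (ii)
and (iii) it holds with $g'=g$.
\begin{itemize}
  \item[$(*)$] Let $g\in X$, let $A$ be a finite set of vertices, and let $B$
    consist of the vertices of $A$ that lie in infinite orbits of $g$. Then
    there are $g'\in X$ agreeing with $g$ on $A$, and $m\geq1$, such that
    $(g')^m\in G_0$ and $B(g')^m$ is apart from $A$.
\end{itemize}

\begin{prop}\label{prop-key}
  Suppose that $(*)$ holds. Then there is a comeagre set $C\subseteq X$ with
  the following property. If $g\in C$, and $(a,b)$ is a recurrent pair whose
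  entries lie in infinite orbits of $g$, then $ag^mfg^{-m}=b$ for some
  $m\geq1$.
\end{prop}

\begin{proof}
  Fix a recurrent pair $(a,b)$. Let $W$ be the set of $g\in X$ such that either
  some entry of $(a,b)$ lies in a finite orbit of $g$, or $ag^mf=bg^m$ for some
  $m\geq1$. Each alternative is witnessed by finitely many values of $g$, so
  $W$ is open in $X$. There are only countably many pairs, so it suffices to
  show that $W$ is dense.

  Let $g\in X\setminus W$ and let $D$ be a finite set of vertices. We must find
  an element of $W$ agreeing with $g$ on $D$. Put
  $A=D\cup Dg\cup\Sigma\cup a\cup b$. After replacing $g$ by the element given
  by $(*)$, we have $m\geq1$ such that $g^m\in G_0$ and $(ag^m,bg^m)$ is apart
  from $A$. By recurrence, there is a pair
  $(c,cf)\equiv(a,b)\equiv(ag^m,bg^m)$ that is also apart from $A$. So (P1)
  gives $k\in G_0$ fixing $A$ pointwise with
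  \[
    ag^mk=c\quad\text{and}\quad bg^mk=cf.
  \]
  Let $h=k^{-1}gk$. Then $k$ maps the orbits of $g$ to those of $h$ and fixes
  $\Sigma$, and in case (iii) $\overline{h}=\overline{g}$. Hence $h\in X$.
  Since $k$ fixes $D\cup Dg$ pointwise, $h$ agrees with $g$ on $D$. Since $k$
  fixes $a$ and $b$, we have $ah^m=c$ and $bh^m=cf$. Therefore $ah^mf=bh^m$,
  and $h\in W$.
\end{proof}

\section{$K_n$-free graphs}\label{sec-henson}

Here $\Gamma=H(n)$ with $n\geq3$, the automorphism $f$ has infinite support,
and $X=\I(H(n))$. The first two lemmas establish $(*)$, and the third supplies
recurrent pairs.

\begin{lem}\label{lem-acyclic}
  Every partial isomorphism $q$ of $H(n)$ without cycles extends to an element
  of $\I(H(n))$.
\end{lem}

\begin{proof}
  Let $x\notin\dom(q)$. The set of neighbours of $x$ in $\dom(q)$ is
  $K_{n-1}$-free, and hence so is its image $U$ under $q$. By (E), there is
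  $y\notin\dom(q)\cup\ran(q)\cup\{x\}$ whose set of neighbours in $\ran(q)$ is
  $U$. Then $q\cup\{(x,y)\}$ is a partial isomorphism, and it has no cycles
  because $y$ is not in its domain. The same argument for $q^{-1}$ adds any
  given vertex to the range. Going back and forth, we obtain an automorphism
  with no finite orbits.
\end{proof}

A version of the next lemma is proved in \cite[Section~3.2]{KM} by repeated
free amalgamation. We obtain it by deleting edges.

\begin{lem}\label{lem-apart}
  Let $g\in\I(H(n))$ and let $A$ be finite. Then there are $g'\in\I(H(n))$
  agreeing with $g$ on $A$, and $m\geq1$, such that $A(g')^m$ is apart from
  $A$.
\end{lem}

\begin{proof}
  Form a graph $\Delta$ from $H(n)$ by keeping all the vertices, but only those
  edges that are images of edges within $A\cup Ag$ under the elements of
  $\genset{g}$. Then $\Delta$ is $K_n$-free, it agrees with $H(n)$ on
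  $A\cup Ag$, and $g\in\aut(\Delta)$. As $g$ has no finite orbits, each vertex
  lies in only finitely many of the sets $(A\cup Ag)g^i$, $i\in\Z$, and so has
  finite degree in $\Delta$. We can therefore choose $m\geq1$ such that $Ag^m$
  misses the finite set consisting of $A$ and its neighbours in $\Delta$.

  Let $Y$ be the subgraph of $\Delta$ induced on $A\cup Ag\cup\cdots\cup Ag^m$.
  By (E), there is an embedding $\iota$ of $Y$ as an induced subgraph of $H(n)$
  that fixes $A\cup Ag$ pointwise. The map $y\iota\mapsto yg\iota$, defined
  when $y,yg\in Y$, is a partial isomorphism of $H(n)$ without cycles. By
  Lemma~\ref{lem-acyclic} it extends to some $g'\in\I(H(n))$, and
  $x(g')^i=xg^i\iota$ for $x\in A$ and $0\leq i\leq m$. Taking $i=1$ and $i=m$
  gives the two assertions.
\end{proof}

\begin{lem}\label{lem-henson-recurrent}
  For every tuple $a=(a_1,\ldots,a_d)$ of distinct vertices, there is a
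  recurrent pair $(a',e')$ with $a'\equiv a$ and $a'\cap e'=\varnothing$.
\end{lem}

\begin{proof}
  Let $A$ be finite, and put $A'=A\cup Af^{-1}$. By (P3), choose
  $y=(y_1,\ldots,y_d)$ so that the entries of $(y,yf)$ are distinct and lie
  outside $A'$. To the graph induced on $A'\cup y\cup yf$, add a disjoint copy
  $c$ of $a$ and the $d$ edges $\{c_i,y_i\}$. These edges lie in no triangle,
  so the resulting graph is $K_n$-free, and by (E) we may take $c$ to be in
  $H(n)$. As $c$ is apart from $A'$, both $c$ and $cf$ are apart from $A$.
  Moreover, $c_if$ is adjacent to $y_if$, while no entry of $c$ is. Hence
  $c\cap cf=\varnothing$.

  There are only finitely many $\equiv$-classes of pairs $(a',e')$ of
  $d$-tuples with $a'\equiv a$ and $a'\cap e'=\varnothing$. If none were
  recurrent, we could choose for each class a finite set witnessing this. The
  previous paragraph, applied to the union of these sets, would then give a
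  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
  By Lemma~\ref{lem-apart}, $(*)$ holds. Let $g$ belong to the set $C$ of
  Proposition~\ref{prop-key}, and let $a\equiv b$ be tuples of distinct
  vertices. By (P2), we need only show that $a$ and $b$ lie in the same orbit
  of $\genset{f,g}$. By (E) there is a third copy of $a$ apart from both, so we
  may assume that $a$ and $b$ are apart.

  Take $(a',e')$ as in Lemma~\ref{lem-henson-recurrent}. To the graph induced
  on $a\cup b$, add a tuple $e$ of new vertices, with edges chosen so that both
  $(a,e)$ and $(b,e)$ are copies of $(a',e')$. Every complete subgraph of the
  result misses $a$ or misses $b$, so the result is $K_n$-free, and by (E) we
  may take $e$ to be in $H(n)$. Now $(a,e)$ and $(b,e)$ are both recurrent. By
  Proposition~\ref{prop-key}, the tuples $a$, $e$ and $b$ lie in one orbit of
  $\genset{f,g}$.
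\end{proof}

\section{Infinitely many finite complete graphs: $\omega K_n$}
\label{sec-omegaKn}

Here $\Gamma=\omega K_n$, the permutation $\overline{f}$ has infinite support,
and $X=\I_\Sigma(\omega K_n)$. Two sets are apart precisely when no component
meets both.

\begin{lem}\label{lem-omega-recurrent}
  If $a\equiv b$, and $a$ and $b$ are apart, then $(a,b)$ is recurrent.
\end{lem}

\begin{proof}
  Let $A$ be finite, and suppose that $a$ meets $d$ components. Applying (P3)
  to $\overline{f}$, choose components $L_1,\ldots,L_d$ such that the $2d$
  components $L_i$, $L_if$ are distinct and miss $A$. Take $c\equiv a$ inside
  $L_1\cup\cdots\cup L_d$. Then $c$, $cf$ and $A$ are pairwise apart, and
  $cf\equiv b$. Hence $(c,cf)\equiv(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
  If $g\in X$, then $\overline{g}$ has no finite orbits, because the components
  are finite. So $(*)$ holds with $g'=g$ and any sufficiently large $m$. Let
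  $g$ belong to the set $C$ of Proposition~\ref{prop-key}, and let $a\equiv b$.
  Choose $e\equiv a$ apart from $a\cup b$. By Lemma~\ref{lem-omega-recurrent},
  both $(a,e)$ and $(b,e)$ are recurrent. Thus $a$, $e$ and $b$ lie in one
  orbit of $\genset{f,g}$, and $g\in D_f$ by (P2).
\end{proof}

The same proof works with $X=\I(\omega K_n)$ and $\Sigma=\varnothing$. It
yields the corollary, also in \cite{JM}, that $D_f\cap\I(\omega K_n)$ is
comeagre in $\I(\omega K_n)$.

\section{Finitely many infinite complete graphs: $nK_\omega$}
\label{sec-nKomega}

Here $\Gamma=nK_\omega$, the automorphism $f$ leaves no non-empty balanced set
invariant, and $X=\A_{f,\Sigma}$. An element of $X$ may have finite orbits. We
avoid them using Neumann's separation lemma \cite[Lemma~2.3]{Neumann}, whose
standard inductive proof we recall.

\begin{lem}[Neumann]\label{lem-neumann}
  If a permutation group $H$ has no finite orbits, and $E$ and $F$ are finite
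  sets of points, then $Eh\cap F=\varnothing$ for some $h\in H$.
\end{lem}

\begin{proof}
  We use induction on $|E|$, the case $E=\varnothing$ being trivial. Let
  $x\in E$. After translating $E$, we may assume that $x\notin F$. For each
  $y\in F\cap xH$, choose $t_y\in H$ with $xt_y=y$. By induction, some $h\in H$
  maps $E\setminus\{x\}$ outside $F\cup\bigcup_y Ft_y$. If $xh\notin F$, then
  $h$ is as required. If $xh=y\in F$, then $ht_y^{-1}$ fixes $x$ and maps
  $E\setminus\{x\}$ outside $F$.
\end{proof}

Call a component \emph{active} if $f$ moves infinitely many of its vertices.
Some component is active, since otherwise $f$ would fix a vertex in each
component, and these $n$ vertices would form an invariant balanced set.

\begin{lem}\label{lem-finite-recurrent}
  Let $a$ be a tuple of distinct vertices, and let $e$ be a tuple of the same
  length. Suppose that $e_i=a_i$ whenever the component of $a_i$ is not active,
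  and that the remaining $e_i$ are distinct vertices outside $a$, with $e_i$ in
  the component of $a_if$. Then $(a,e)$ is recurrent.
\end{lem}

\begin{proof}
  Let $A$ be finite. Choose the vertices $c_i$ in turn, with $c_i$ in the
  component of $a_i$, moved by $f$ if that component is active and fixed by $f$
  if it is not. There are infinitely many candidates at each step, so we can
  make the sets $\{c_i,c_if\}$ pairwise disjoint and disjoint from $A$. Then
  $(c,cf)$ and $(a,e)$ have the same equalities between their entries, and
  corresponding entries lie in the same component. Hence $(c,cf)\equiv(a,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(iii)]
  Condition $(*)$ holds with $g'=g$ and any sufficiently large multiple $m$ of
  $n!$. Let $g$ belong to the set $C$ of Proposition~\ref{prop-key}, and let
  $H=\genset{f,g}$. As $H$ is transitive on the components, a finite orbit of
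  $H$ would be a non-empty balanced set invariant under $f$. So $H$ has no
  finite orbits, and neither does its finite index subgroup $H\cap G_0$. Let
  $F$ be the union of the finite orbits of $g$. Since $g$ has only $|\Sigma|$
  orbits, $F$ is finite.

  Let $a\equiv b$ be tuples of distinct vertices. By (P2), we need only show
  that they lie in the same $H$-orbit. We can pass from $a$ to $b$, through an
  equivalent tuple disjoint from both, by changing one entry at a time. So we
  may assume that $a$ and $b$ differ in just one entry, say the first. We are
  also free to replace $(a,b)$ by $(ah,bh)$ for any $h\in H$. We do this once
  to put $a_1$ and $b_1$ in an active component. We do it again, with
  $h\in H\cap G_0$ given by Lemma~\ref{lem-neumann}, to make $a\cup b$ disjoint
  from $F$.

  If the component of $a_i$ is not active, then $i\neq1$, and we put
  $e_i=a_i=b_i$. For the remaining $i$, choose distinct vertices
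  $e_i\notin a\cup b\cup F$, with $e_i$ in the common component of $a_if$ and
  $b_if$. By Lemma~\ref{lem-finite-recurrent}, both $(a,e)$ and $(b,e)$ are
  recurrent, and all their entries lie in infinite orbits of $g$. By
  Proposition~\ref{prop-key}, the tuples $a$, $e$ and $b$ lie in one $H$-orbit.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}. For completeness, we deduce
the accompanying characterisation from \cite[Section~5]{JM}.

\begin{cor}
  Let $f$ be any automorphism of $nK_\omega$ with $\A_f\neq\varnothing$. Then
  $D_f\cap\A_f$ is comeagre in $\A_f$ if and only if $f$ leaves no non-empty
  balanced set invariant.
\end{cor}

\begin{proof}
  Let $g\in\A_f$, let $D$ be finite, and let $B$ be a non-empty balanced set
  containing $D\cup Dg$. Extend $g|_D$ to a permutation of $B$ that induces
  $\overline{g}$ on the components. Identify the complement of $B$ with
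  $\{1,\ldots,n\}\times\Z$, the first coordinate giving the component, and
  extend further by $(i,j)\mapsto(i\overline{g},j+1)$. The result belongs to
  $\A_f$, leaves $B$ invariant, and has finitely many orbits. In particular,
  the union of the sets $\A_{f,\Sigma}$ is dense in $\A_f$.

  If $f$ leaves no non-empty balanced set invariant, it follows from
  Theorem~\ref{thm-main}(iii) that $D_f\cap\A_f$ is dense in $\A_f$. As $D_f$
  is a $G_\delta$ set, $D_f\cap\A_f$ is comeagre in $\A_f$. If instead $Bf=B$
  for some non-empty balanced $B$, then the construction with $D=\varnothing$
  shows that $\{g\in\A_f:Bg=B\}$ is non-empty. This set is open in the Baire
  space $\A_f$ and misses $D_f$.
\end{proof}

\end{document}
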